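\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zn}{\Z_5^n}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A short proof of Lev's theorem]
  {A short proof of Lev's theorem on sum-free sets in $\Zn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip = 16pt

\begin{abstract}
A theorem of Lev says that a sum-free subset of $\Zn$ with more than
$\frac32\cdot5^{n-1}$ elements is covered by two opposite nonzero cosets of a
subgroup of index $5$. We prove it by a single averaging over the characters
of the group. The proof uses neither Kneser's theorem nor induction on $n$.
\end{abstract}

\maketitle

\section{Background and motivation.}

A set $A$ in an abelian group is called \emph{sum-free} if it is disjoint
from $A+A$ or, equivalently, from $A-A$. Such sets were first considered by
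Schur~\cite{b:s}, and the determination of their largest size in finite
abelian groups was completed by Green and Ruzsa~\cite{b:gr}.

The associated stability problem asks how large a sum-free set must be to
guarantee that it lies inside one of the largest size. It was solved for the
groups $\Z_2^n$ by Davydov and Tombak~\cite{b:dt}, and for the groups
$\Z_3^n$ by Lev~\cite{b:l1}. In $\Zn$ the largest sum-free sets have
$2\cdot5^{n-1}$ elements, and Lev obtained the following result.

\begin{theorem}[\cite{b:l2}]\label{t:main}
If $n\ge1$ and $A\subseteq\Zn$ is a sum-free set with
$|A|>\frac32\cdot5^{n-1}$, then $A\subseteq(e+H)\cup(-e+H)$ for some subgroup
$H<\Zn$ of index $5$ and some $e\notin H$.
\end{theorem}

The constant $\frac32$ is not optimal. Versteegen~\cite{b:v} lowered it to
$\frac65$. Reiher and Zotova~\cite{b:rz} then showed that for $n\ge3$ the
conclusion holds whenever $|A|>28\cdot5^{n-3}$, which is best possible.

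All three proofs rest on Kneser's addition theorem and on a case analysis.
Lev first restricts, in a series of propositions, the ways in which $A$ can
be distributed among the five cosets of a maximal subgroup. He then plays
these restrictions against a Fourier coefficient with a large negative real
part. The proofs in \cite{b:v,b:rz} go by induction on $n$ and study the
distribution of $A$ among the cosets of subgroups of index $25$ and, in
\cite{b:rz}, also $125$.

The purpose of this note is to give a short proof of Theorem~\ref{t:main}; we
do not recover the stronger bounds of \cite{b:v,b:rz}. For $a\in A$, the set
$A$ is disjoint from $A+a$, and this forces it to have a large intersection
with $A+2a$. Lev's character sum uses only the first of these two facts.
Using both, we find directly two opposite cosets which together are more than
half filled by $A$, and the pigeonhole principle does the rest.

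Averaging with the squared moduli of the Fourier coefficients as weights is a
standard device, employed in both \cite{b:gr} and \cite{b:l2}. Strengthening
such an argument by lower bounds for the intersections of translates is
familiar from the study of distance-avoiding sets; see, for
instance,~\cite{b:kmor}.

\section{Proof of Theorem~\ref{t:main}}

We need only the orthogonality of characters and two elementary observations.
The first of them also occurs in \cite[Section~3]{b:v}.

\begin{lemma}\label{l:cosets}
Let $A\subseteq\Zn$ be sum-free, let $H<\Zn$ be a subgroup of index $5$, and
let $e\notin H$. If $(e+H)\cup(-e+H)$ contains more than $|H|$ elements of
$A$, then it contains all of $A$.
\end{lemma}

\begin{proof}
Put $B:=A\cap(e+H)$ and $C:=A\cap(-e+H)$, so that $|B|+|C|>|H|$. For
$g\in H$, the subsets $B$ and $g-C$ of the coset $e+H$ must meet; hence
$H\subseteq A+A$. For $g\in2e+H$, the same applies to $B$ and $g+C$; hence
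$2e+H$ lies in $A-A$, and so does its negative $-2e+H$. Thus $A$ misses the
three cosets $H$ and $\pm2e+H$.
\end{proof}

The second comes from cutting the group into lines parallel to an element of
$A$, as is done for larger primes in \cite[Section~4]{b:v}.

\begin{lemma}\label{l:shift}
If $A\subseteq\Zn$ is sum-free and $a\in A$, then
$|A\cap(A+2a)|\ge|A|-5^{n-1}$.
\end{lemma}

\begin{proof}
Since $a\ne0$, the group splits into $5^{n-1}$ cycles of the form
$x,x+a,\dotsc,x+4a$. No two neighbors on a cycle are both in $A$. Therefore a
cycle contains $m\le2$ elements of $A$, and if $m=2$, then these elements
differ by $\pm2a$. In any event, the cycle contains at least $m-1$ elements
of $A\cap(A+2a)$. Now sum over all cycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $\alpha:=|A|/5^n>\frac3{10}$ and $\zeta:=\exp(2\pi i/5)$. For an
element $g$ and a character $\chi$ of $\Zn$, let
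  $$ r(g):=5^{-n}|A\cap(A+g)| \quad\text{and}\quad
     w(\chi):=\Big|5^{-n}\sum_{x\in A}\chi(x)\Big|^2. $$
Expanding the square and using orthogonality, we get
\begin{equation}\label{e:orth}
  \sum_\chi w(\chi)\chi(g)=r(g).
\end{equation}
As $r(0)=\alpha$ and $w(1)=\alpha^2$, this gives in particular
\begin{equation}\label{e:total}
  \sum_{\chi\ne1}w(\chi)=\alpha(1-\alpha).
\end{equation}

Fix $a\in A$. We have $r(a)=r(-a)=0$ because $A$ is sum-free, and
$r(2a)=r(-2a)\ge\alpha-\frac15$ by Lemma~\ref{l:shift}. The expression
$\frac15\sum_{k=-2}^2\zeta^{-2k}\chi(ka)$ equals $1$ if $\chi(a)=\zeta^2$,
and $0$ otherwise. Hence, by~\eqref{e:orth},
  $$ \sum_{\chi\colon\chi(a)=\zeta^2}w(\chi)
       =\frac15\sum_{k=-2}^2\zeta^{-2k}r(ka)
       =\frac{\alpha+2\cos(2\pi/5)\,r(2a)}5. $$
The same computation applies with $\zeta^{-1}$ in place of $\zeta$. Adding
the two identities, and using $4\cos(2\pi/5)=\sqrt5-1>1$ and then
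$\alpha>\frac3{10}$, we obtain
\begin{equation}\label{e:key}
  \sum_{\chi\colon\chi(a)=\zeta^{\pm2}}w(\chi)
    =\frac{2\alpha+(\sqrt5-1)\,r(2a)}5
    \ge\frac{3\alpha-\frac15}5>\frac{1-\alpha}5.
\end{equation}

Now sum \eqref{e:key} over all $a\in A$. The principal character does not
contribute, so by~\eqref{e:total},
  $$ \sum_{\chi\ne1}w(\chi)\,|\{a\in A\colon\chi(a)=\zeta^{\pm2}\}|
       >\frac{1-\alpha}5\,|A|=5^{n-1}\sum_{\chi\ne1}w(\chi). $$
The weights $w(\chi)$ being nonnegative, there is a character $\chi\ne1$ with
$\chi(a)=\zeta^{\pm2}$ for more than $5^{n-1}$ elements $a\in A$. Let
$H:=\ker\chi$ and choose $e$ with $\chi(e)=\zeta^2$. Then $H$ has index $5$
and all these elements lie in $(e+H)\cup(-e+H)$, so the theorem follows from
Lemma~\ref{l:cosets}.
\end{proof}

\begin{remark}
If the factor $\sqrt5-1$ in \eqref{e:key} is not rounded down to $1$, the
proof requires only that $2\alpha+(\sqrt5-1)(\alpha-\frac15)>1-\alpha$. It
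thus gives Theorem~\ref{t:main} with $2\sqrt5-3=1.472\ldots$ in place of
$\frac32$.
\end{remark}

\end{document}
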